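\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[top=3cm,bottom=2cm,right=2.5cm,left=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title[5-Elongated Plane Partitions and Exact Divisibility by 5]{The Exact Divisibility of 5-Elongated Plane Partitions by Powers of 5}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banerjee and Smoot proved that the number $d_5(n)$ of 5-elongated plane partition diamonds is divisible by $5^{\lfloor\alpha/2\rfloor+1}$ whenever $4n\equiv 1\pmod{5^{\alpha}}$. We show that for odd $n$ the exponent grows twice as fast: $d_5(n)$ is then divisible by $5^{2\lceil\alpha/2\rceil}$. We go on to find the exact power of 5 which divides $d_5$ on every arithmetic progression whose modulus divides a power of 10. The same method gives congruence families restricted to one parity for infinitely many of the functions $d_k$, with exponents growing as fast as $3\alpha/2$.
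\end{abstract}

\maketitle

\section{Introduction}

The model for all partition congruence families is Ramanujan's statement that
\begin{align}
p(n)\equiv 0\pmod{5^{\alpha}}\quad\text{whenever}\quad 24n\equiv 1\pmod{5^{\alpha}},\label{ram}
\end{align}
together with its analogues for 7 and 11 \cite{Watson}, \cite{Atkin11}. In (\ref{ram}), each new power of 5 in the progression yields a new power of 5 in the congruence. Many other families gain a power only at every second step. Here we take one such family and show that it contains a second family, hidden on the odd integers, which grows at the full rate of (\ref{ram}). We then show that neither rate can be increased.

\subsection{$k$-Elongated Plane Partitions}

Andrews and Paule \cite{AndrewsPaule} showed that the number $d_k(n)$ of $k$-elongated plane partition diamonds whose links sum to $n$ is given by
\begin{align*}
\sum_{n=0}^{\infty}d_k(n)q^n=\prod_{m=1}^{\infty}\frac{(1-q^{2m})^k}{(1-q^m)^{3k+1}}.
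\end{align*}
In particular, $d_0(n)=p(n)$. The congruence $d_5(5n+4)\equiv 0\pmod 5$ of da Silva, Hirschhorn, and Sellers \cite{dSHS} was extended by Banerjee and Smoot \cite[Theorem 1.1]{BS} to
\begin{align}
d_5(n)\equiv 0\pmod{5^{\lfloor\alpha/2\rfloor+1}}\quad\text{whenever}\quad \alpha\ge 1,\ 4n\equiv 1\pmod{5^{\alpha}}.\label{bs}
\end{align}
Our first result doubles the growth of this exponent for half of the integers concerned.

\begin{theorem}\label{ThmOdd}
Let $\alpha\ge 1$, and let $n$ be an odd positive integer with $4n\equiv 1\pmod{5^{\alpha}}$. Then
\begin{align*}
d_5(n)\equiv 0\pmod{5^{2\lceil\alpha/2\rceil}}.
\end{align*}
\end{theorem}

Thus $d_5(10n+9)$, $d_5(250n+219)$, and $d_5(6250n+5469)$ are divisible by $5^2$, $5^4$, and $5^6$, where (\ref{bs}) gives $5$, $5^2$, and $5^3$.

Theorem \ref{ThmOdd} is one part of a complete description. Let $v$ denote the 5-adic valuation. For $n\ge 0$, write $4n-1=5^{\alpha}m$ with $5\nmid m$, and define $e(n)$ by the following table.
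\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & $n$ even & $n$ odd\\ \hline
$\alpha=0$ & $0$ & $0$\\
$\alpha$ odd & $(\alpha+1)/2$ & $\alpha+1$\\
$\alpha\ge 2$ even, $m\equiv\pm2\pmod 5$ & $\alpha/2+1$ & $\alpha$\\
$\alpha\ge 2$ even, $m\equiv\pm1\pmod 5$ & $\alpha/2+2$ & $\alpha+1$
\end{tabular}
\end{center}
Our main theorem is the following.

\begin{theorem}\label{ThmMain}
We have $v(d_5(n))\ge e(n)$ for all $n\ge 0$. Moreover, if $\mathcal{P}$ is the set of nonnegative integers in any residue class whose modulus divides a power of $10$, then
\begin{align}
\min_{n\in\mathcal{P}}v(d_5(n))=\min_{n\in\mathcal{P}}e(n).\label{exact}
\end{align}
\end{theorem}

The table therefore accounts for every congruence $d_5(Mn+c)\equiv 0\pmod{5^{\beta}}$ in which $M$ has no prime factor other than 2 and 5. In particular, the exponents in (\ref{bs}) and in Theorem \ref{ThmOdd} are best possible on their respective progressions, for every $\alpha$.

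\subsection{History}

The proof of (\ref{bs}) in \cite{BS} uses the localization method. The generating function of each case is written as a rational function of a Hauptmodul $x$ for $\mathrm{X}_0(10)$, and a computer-assisted induction shows that its coefficients remain in the kernel of a certain linear map modulo 5. Further families for $d_k$ have since been found modulo powers of 7 by Chen, Xu, and Yin \cite{CXY}, and modulo powers of 5, for $k=1,15,19,25$, by Jennings-Shaffer and Uncu \cite{JU}. Guadalupe \cite{Guadalupe} proved many congruences for $d_k$ modulo $5$, $25$, and $125$. His Conjecture 7.1 predicts, among other things, that $125$ divides $d_5(125n+69)$ and $d_5(125n+119)$. This is the case $\alpha=2$ of the last row of our table. We know of no earlier improvement to the growth of the exponent in (\ref{bs}).

We keep the Hauptmodul of \cite{BS}, and make two changes. First, the odd-indexed values of $d_5$ have a generating function of their own,
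\begin{align*}
\sum_{n=0}^{\infty}d_5(2n+1)q^n=16A\prod_{m=1}^{\infty}\frac{(1-q^{2m})^{24}}{(1-q^m)^{39}},
\end{align*}
where $A$ is the weight 2 Eisenstein series on $\Gamma_0(2)$. This leads to a second problem on the same curve $\mathrm{X}_0(10)$. Second, we divide each generating function by a form which accounts for its zeros at both of the cusps $\infty$ and $1/5$. A single estimate, Theorem \ref{ThmU}, then controls every operator that we need, and the remaining computations are short enough to do by hand.

Estimates of this shape, and their use in proving that exponents are exact, go back to Watson \cite{Watson} and Atkin \cite{AtkinK}. We obtain ours from a valuation on a function field. This is an elementary version of the principle that the $U$ operator improves overconvergence, for which see Katz \cite{Katz}. To pass from individual coefficients to all progressions we use an idea of Radu \cite{RaduS}, \cite{RaduAO}: congruences propagate along square classes.

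\subsection{Additional Congruence Results}

The influence of parity is not confined to $k=5$.

\begin{theorem}\label{ThmK}
Let $k\ge 1$ lie in one of the following classes, and define $\mu$ accordingly:
\begin{align*}
\mu=1\ \text{ if } k\equiv 13\ (\mathrm{mod}\ 24),\qquad
\mu=2\ \text{ if } k\equiv 5\ (\mathrm{mod}\ 120),\qquad
\mu=3\ \text{ if } k\equiv 245\ (\mathrm{mod}\ 600),
\end{align*}
taking the larger value when two apply. Let $\lambda$ be the least integer with $25^{\lambda}>10k+4$. If
\begin{align*}
\alpha>2\lambda,\qquad 24n\equiv k+1\pmod{5^{\alpha}},\qquad n\not\equiv\frac{3k+1}{8}\pmod 2,
\end{align*}
then $d_k(n)\equiv 0\pmod{5^{\mu(\lceil\alpha/2\rceil-\lambda)}}$.
\end{theorem}

For $\mu=3$ the exponent grows faster than that of (\ref{ram}). For $\mu=1$ the parity condition can decide whether there is a family at all; see Remark \ref{Rem61}.

It is natural to ask whether (\ref{exact}) holds for every modulus. It does not, and it fails as soon as we admit the powers of any third prime.

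\begin{theorem}\label{ThmP}
For each prime $p\neq 2,5$ there is an integer $J\ge 1$ such that $v(d_5(n))>e(n)$ whenever $n$ is even, $v(4n-1)$ is odd, and $p^J$ exactly divides $4n-1$.
\end{theorem}

This is an analogue of the extension of (\ref{ram}) found by Lovejoy and Ono \cite{LO}.

\subsection{Outline}

Section \ref{SecBasic} collects the classical facts that we use. In Section \ref{SecSetup} we define our generating functions and the Hauptmodul. In Section \ref{SecAlg} we introduce our spaces of power series and describe the action of $U$ on them. Theorems \ref{ThmOdd} and \ref{ThmMain} are proved in Section \ref{SecMain}, and Theorems \ref{ThmK} and \ref{ThmP} in Section \ref{SecAdd}. The six initial relations needed along the way are verified in Section \ref{SecInit}. Section \ref{SecDisc} contains some closing remarks.

\section{Basic Theory}\label{SecBasic}

Throughout, $q=e^{2\pi i\tau}$ with $\tau\in\mathbb{H}$, and $\eta_d:=\eta(d\tau)$, where $\eta(\tau)=q^{1/24}\prod_{m\ge1}(1-q^m)$. Congruences between series are taken coefficientwise.

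\subsection{Theta Function Identities}

Define
\begin{align*}
A:=1+24\sum_{n\ge 1}\Big(\sum_{d\mid n,\ d\text{ odd}}d\Big)q^n\in M_2(\Gamma_0(2)),\qquad u:=\frac{\eta_2^8}{\eta_1^8},\qquad E:=\frac{\eta_1^5}{\eta_5}.
\end{align*}
The form $A$ vanishes at no cusp. Since $E\equiv 1\pmod 5$, we have
\begin{align}
E^{\nu}\equiv 1\pmod{5^{1+v(\nu)}}\qquad(\nu\in\Z,\ \nu\ne0).\label{Econg}
\end{align}

\begin{lemma}
We have
\begin{align}
A^2&=\eta_1^8\left(u^{-1}+64u^2\right),\label{Asq}\\
\eta(\tau/2)^8&=A\eta_1^4-8\eta_2^8,\label{dis1}\\
\eta_1^8/\eta(\tau/2)^8&=uA\eta_1^{-4}+8u^2.\label{dis2}
\end{align}
\end{lemma}
\begin{proof}
Both sides of (\ref{Asq}) lie in the two-dimensional space $M_4(\Gamma_0(2))$ and begin $1+48q$. After division by $\eta_1^4$, the left side of (\ref{dis1}) becomes $\big(\sum_{n\in\Z}(-1)^nq^{n^2/2}\big)^4$. The identity then follows from Jacobi's four-square theorem and Legendre's formula $\eta_2^8/\eta_1^4=\sum_{n\ge0}\sigma(2n+1)q^{n+1/2}$. Finally, (\ref{Asq}) gives $(A\eta_1^4-8\eta_2^8)(A\eta_1^4+8\eta_2^8)=\eta_1^{16}/u$, which turns (\ref{dis1}) into (\ref{dis2}).
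\end{proof}

\subsection{Modular Functions}

By a theorem of Newman \cite{Newman}, $\prod_{\delta\mid N}\eta_{\delta}^{r_{\delta}}$ is a modular function on $\Gamma_0(N)$ provided that $\sum r_{\delta}=0$, that $\sum\delta r_{\delta}$ and $\sum(N/\delta)r_{\delta}$ are divisible by 24, and that $\prod\delta^{r_{\delta}}$ is a rational square. The order of an eta quotient at the cusp $a/c$ of $\mathrm{X}_0(N)$ is \cite{Ligozat}
\begin{align}
\frac{N}{24\gcd(c^2,N)}\sum_{\delta\mid N}r_{\delta}\frac{\gcd(c,\delta)^2}{\delta}.\label{ligozat}
\end{align}
We also need the following form of the $q$-expansion principle \cite[VII, Corollary 3.12]{DR}; see also \cite[Section 2]{ABR}.

\begin{theorem}\label{ThmDR}
Let $f$ be a holomorphic modular form of positive integral weight on $\Gamma(L)$ with integer Fourier coefficients, and let $\rho\in\Gamma_0(5^{v(L)})$. Then the Fourier coefficients of $f|\rho$ are algebraic, and integral at every prime above $5$.
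\end{theorem}

\subsection{The $U$ Operator}

For $5\nmid L$ we set
\begin{align*}
U\Big(\sum_N c(N)q^{N/L}\Big):=\sum_N c(5N)q^{N/L}.
\end{align*}
This operator does not depend on $L$, commutes with $\tau\mapsto 2\tau$, and satisfies $U(f(5\tau)g(\tau))=f(\tau)U(g(\tau))$.

\begin{lemma}\label{LemU}
We have $U(\eta_1)=-\eta_5$, $\ U(\eta_1^8)=-125\eta_5^8$, and $U(A\eta_1^4)=-125A(5\tau)\eta_5^4$.
\end{lemma}
\begin{proof}
Ramanujan's 5-dissection \cite[Chapter 7]{Berndt} states that $\eta_1=\eta_{25}(\xi-1-\xi^{-1})$ for a series $\xi\in q^{-1}(1+q^5\Z[[q^5]])$. This gives the first identity. It also gives the second, because $(\xi-1-\xi^{-1})^8$ has constant term $-125$ and no terms in $\xi^{\pm5}$. The third follows on applying the second to $\eta(\tau/2)^8$ and $\eta_2^8$ in (\ref{dis1}).
\end{proof}

\begin{lemma}\label{LemSupp}
Let $m\equiv\pm1\pmod 5$. Then $5$ divides the coefficient of $q^{m/4}$ in $\eta_2\eta_{10}^4$ and in $\eta_1^8\eta_{10}$, and the coefficient of $q^{m/8}$ in $A\eta_1^4\eta_5$.
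\end{lemma}
\begin{proof}
The exponents have denominators prime to 5, so we may reduce them modulo 5. The factors $\eta_5$ and $\eta_{10}$ do not affect this reduction. By the identities of Euler and Jacobi, the exponents in $\eta_2$ and $\eta_1^3$ have the forms $n^2/12$ and $n^2/8$, and so are $\equiv 0,\pm2$. As $\eta_1^8\equiv\eta_1^3\eta_5\pmod 5$ and $m/4\equiv\pm1$, the first two claims follow. By (\ref{dis1}), the terms of $A\eta_1^4$ which survive modulo 5 then have exponents $\equiv 0,\pm1$, whereas $m/8\equiv\pm2$.
\end{proof}

\section{Setup for Proof of Theorem \ref{ThmMain}}\label{SecSetup}

Let
\begin{align*}
F_k:=\frac{\eta_2^k}{\eta_1^{3k+1}}=\sum_{n\ge0}d_k(n)q^{n-(k+1)/24}.
\end{align*}
Put $a(4n-1):=d_5(n)$ for $n\ge0$, and $a(N):=0$ for all other $N$. Then $F_5=\sum a(N)q^{N/4}$, and $n$ is odd exactly when $N\equiv 3\pmod 8$. By (\ref{dis2}), we have $F_5(\tau/2)=\eta_1^{-11}(uA\eta_1^{-4}+8u^2)^2$. The two summands lie in $q^{1/6}\Z[[q]]$ and $q^{1/6+1/2}\Z[[q]]$, so the odd values of $n$ come from the cross term:
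\begin{align*}
O_5:=\sum_{N\equiv 3\ (8)}a(N)q^{N/8}=16A\frac{\eta_2^{24}}{\eta_1^{39}}.
\end{align*}
The two sequences that we study are
\begin{align}
L_{\alpha}:=U^{\alpha}(F_5)=\sum_m a(5^{\alpha}m)q^{m/4},\qquad
K_{\alpha}:=U^{\alpha}(O_5)=\sum_{5^{\alpha}m\equiv 3\ (8)}a(5^{\alpha}m)q^{m/8}.\label{LK}
\end{align}

\subsection{The Hauptmodul}

Consider the functions
\begin{align*}
x:=\frac{\eta_2\eta_{10}^3}{\eta_1^3\eta_5},\qquad y:=\frac{\eta_2^2\eta_5^4}{\eta_1^4\eta_{10}^2},\qquad z:=\frac{\eta_2^5\eta_5}{\eta_1^5\eta_{10}}=\frac{E(2\tau)}{E(\tau)}
\end{align*}
on $\mathrm{X}_0(10)$; here $x$ and $z$ are as in \cite{BS}. By (\ref{ligozat}), each has a simple pole at the cusp $0$ and no other pole, and their zeros are at $\infty$, $1/5$, and $1/2$, respectively. Comparing expansions gives $y=1+4x$ and $z=1+5x$. Note that $\Z[[x]]=\Z[[q]]$. Set
\begin{align*}
Q(x):=1+8x+20x^2,\qquad R(x):=1+30x+100x^2,
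\end{align*}
so that $y+64xz^5=QR^2$. The definitions and (\ref{Asq}) now give
\begin{align}
\frac{1}{u^3}=\frac{y}{xz^5},\qquad \frac{1}{u(5\tau)^3}=\frac{y^5}{x^5z},\qquad \frac{\eta_5^6}{\eta_1^6}=\frac{xy^2}{z},\qquad \frac{A^2}{\eta_1^8u^2}=\frac{QR^2}{xz^5}.\label{params}
\end{align}

\subsection{A Valuation}

Let $X:=x(5\tau)$, and let $\omega$ be the Gauss valuation on $\Q(X)$ given on polynomials by
\begin{align*}
\omega\Big(\sum_l p_lX^l\Big):=\min_l\,\left(6v(p_l)-5l\right).
\end{align*}
Let $\mathbb{K}$ be the field of meromorphic functions on $\mathbb{H}$ which are algebraic over $\Q(X)$.

\begin{lemma}\label{LemVal}
The functions below lie in $\mathbb{K}$, and every extension of $\omega$ to $\mathbb{K}$ satisfies
\begin{gather*}
\omega(x)=-1,\qquad \omega(\eta_5/\eta_1)=-1/2,\qquad \omega(\eta_{25}/\eta_5)=-5/2,\\
\omega(\eta_2/\eta_1)=\omega(\eta_{10}/\eta_5)=\omega(A/\eta_1^4)=\omega(A(5\tau)/\eta_5^4)=0.
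\end{gather*}
\end{lemma}
\begin{proof}
The first identity of (\ref{params}), taken at $5\tau$, gives
\begin{align*}
\theta:=u(5\tau)^{-3}-4=\frac{1-100X^2-1000X^3-5000X^4-12500X^5-12500X^6}{X(1+5X)^5},
\end{align*}
so that $\omega(\theta)=5$. The second identity of (\ref{params}) becomes
\begin{align*}
1+20x+160x^2+640x^3+1280x^4+(1020-\theta)x^5-(20+5\theta)x^6=0.
\end{align*}
The coefficients have valuations $0,6,6,6,6,5,6$. The Newton polygon is thus a single segment of slope 1, and $\omega(x)=-1$. For $t\in\{x,X\}$ we now have $-6<\omega(t)<0$, whence
\begin{align*}
\omega(1+4t)=\omega(Q(t))=\omega(t),\qquad \omega(1+5t)=\omega(R(t))=0.
\end{align*}
The remaining values are read off from (\ref{params}) at $\tau$ and at $5\tau$.
\end{proof}

\section{Algebra Structure}\label{SecAlg}

\subsection{Spaces of Power Series}

For real $c$ we define the $\Z$-modules
\begin{align*}
\V_c&:=\Big\{\sum_{m\ge0}h_mx^m\in\Z[[x]]: 6v(h_m)\ge m+c\text{ for all }m\Big\},\\
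\W_c&:=\Big\{\sum_{m\ge0}h_mx^m\in\Z[[x]]: 6v(h_m)\ge 5m+c\text{ for all }m\Big\},\\
\Lambda&:=\Big\{\sum_{m\ge0}h_mx^m\in\W_{-3}: v(h_3)\ge 3\Big\}.
\end{align*}
Multiplication by an element of $\W_0$ preserves $\V_c$ and $\W_c$, and $\W_0$ contains $z^{\pm1}$ and $R^{\pm1}$. Because $v(h_m)$ is a nonnegative integer or infinite, a termwise comparison gives
\begin{gather}
\W_{5c}\subseteq\V_c,\qquad \W_c\cap 5^l\Z[[x]]=5^l\W_{c-6l}\quad(l\ge0),\label{inc1}\\
\W_{-3}\subseteq\V_0,\qquad \W_{-11}\subseteq\V_{-2},\label{inc2}\\
\W_{-2}\subseteq\Lambda\subseteq\Z+5\Z x+\V_{10}.\label{inc3}
\end{gather}
For the last inclusion, observe that an element of $\Lambda$ has $v(h_m)\ge m$ for $m\le 3$, while $5m-3\ge m+10$ for $m\ge4$. We will use (\ref{inc1}) and (\ref{inc2}) without further comment.

\subsection{The Action of $U$}

For integers $r,s$ with $3\mid r+s$, let
\begin{align*}
G_{r,s}:=\eta_1^{(2s-r)/3}\eta_2^{(2r-s)/3}.
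\end{align*}

\begin{definition}
A \emph{frame} is a product $B=A^{\epsilon}G_{r,s}E^{-b}z^{d}$, with $\epsilon\in\{0,1\}$, $b,d\in\Z$, and $r+s\equiv 3\pmod 6$. We put $\kappa:=2\epsilon+(r+s)/6$. The weight of $B$ is $w=\kappa-2b\in\frac12+\Z$.
\end{definition}

A frame lies in $q^{r/24}(1+q\Z[[q]])$, and has orders $r/24$ and $s/24$ at the cusps $\infty$ and $1/5$ of $\mathrm{X}_0(10)$. We use primed letters for the parameters of a second frame $B'$.

\begin{theorem}\label{ThmU}
Let $B,B'$ be frames with the same $\epsilon$ and the same weight $w$. Suppose that
\begin{align*}
5r'=r+24i,\qquad 5s'=s+24j
\end{align*}
for integers $i,j\le 4$, and put $\gamma:=i+j+2\epsilon-6$. Then $T(H):=U(BH)/B'$ defines a linear operator on $\Z[[x]]$, and for all $c$,
\begin{align*}
T(\V_c)\subseteq\W_{c+\gamma}.
\end{align*}
\end{theorem}
\begin{proof}
Since $z^{\pm1}\in\W_0$, we may suppose that $d=d'=0$. Let $g:=B(\tau)/B'(5\tau)\in q^{-i}\Z[[q]]$, so that $T(H)=U(gH)$. As $i\le 4$, this lies in $\Z[[x]]$. Moreover, $T(\sum h_mx^m)=\sum h_mT(x^m)$, the sum converging $x$-adically. It therefore suffices to prove that
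\begin{align}
f:=U(gx^m)\in\W_{\gamma-m}\qquad(m\ge0).\label{goal}
\end{align}
We note that the hypotheses give
\begin{align}
5\kappa'-\kappa=4(\gamma+6).\label{kappa}
\end{align}

\emph{Modularity.} We apply Newman's criterion with $N=50$ to the eta quotient $g\cdot(A(5\tau)/A(\tau))^{\epsilon}$. Its weight is zero, and
\begin{align*}
\sum\delta r_{\delta}=r-5r',\qquad \sum\frac{50}{\delta}r_{\delta}=25s-5s'-240b+48b'
\end{align*}
are multiples of 24. The exponents of $\eta_2$ and $\eta_{10}$ have a sum congruent to $s+s'\equiv0\pmod 2$. Those of $\eta_5$ and $\eta_{10}$ have sum $b+5b'-(r'+s')/3$. This too is even, since $(r'+s')/3$ is odd and, by (\ref{kappa}), so is $b'-b=2(\gamma+6)-2\kappa'$. As $\eta_{50}$ does not occur, the square condition holds. Hence $g$ is a meromorphic function on $\mathrm{X}_0(50)$. Now
\begin{align}
5f(5\tau)=\sum_{l=0}^4(gx^m)\left(\tau+\frac l5\right),\label{trace}
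\end{align}
so $5f$ is the trace of $gx^m$ along the degree 5 map $\mathrm{X}_0(50)\to\mathrm{X}_0(10)$ induced by $\tau\mapsto5\tau$. In particular, $f$ is a rational function of $x$.

\emph{Poles.} We know that $f$ is regular at $\infty$. By (\ref{ligozat}), $y(5\tau)$ has a zero of order 5 at the cusp $1/25$ of $\mathrm{X}_0(50)$, so our map is totally ramified there, with image $1/5$. The order of $gx^m$ at $1/25$ is $(s-5s')/24=-j\ge-4$. The order of $f$ at $1/5$ is thus an integer which is at least $-4/5$, and $f$ is regular there.

Next, $Af$ is holomorphic on $\mathbb{H}$. By (\ref{params}), $Q\cdot(Rf)^2$ has no poles away from the cusps. As $Q$ has simple roots, neither does $Rf$. The only possible poles of $Rf$ are therefore at $0$ and $1/2$, and
\begin{align*}
f=\frac{p(x)}{R(x)z^n}
\end{align*}
for some $n\ge0$ and some polynomial $p$. Since $f\in\Z[[x]]$, we have $p\in\Z[x]$.

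\emph{Valuation.} We may write
\begin{align*}
B=\eta_1^{2w}(\eta_5/\eta_1)^b(\eta_2/\eta_1)^{(2r-s)/3}(A/\eta_1^4)^{\epsilon},
\end{align*}
and similarly for $B'$. By Lemma \ref{LemVal} and (\ref{kappa}), every extension of $\omega$ to $\mathbb{K}$ satisfies
\begin{align*}
\omega(gx^m)=-\frac{b-2w}{2}+\frac{5b'}{2}-m=\frac{5\kappa'-\kappa}{4}-m=\gamma+6-m.
\end{align*}
The substitutions $\tau\mapsto\tau+l/5$ are automorphisms of $\mathbb{K}$ over $\Q(X)$, and so permute these extensions. Each term on the right of (\ref{trace}) therefore has valuation $\gamma+6-m$. Since $\omega(5)=6$, we find that $\omega(p(X))=\omega(f(5\tau))\ge\gamma-m$. This says that $p\in\W_{\gamma-m}$, and (\ref{goal}) follows because $1/(Rz^n)\in\W_0$.
\end{proof}

\begin{remark}\label{RemJ}
The hypothesis $j\le4$ was used only to exclude a pole at $1/5$. Thus if $d=d'=0$ and $j$ is any integer, then $U(B)/B'$ is still a meromorphic function on $\mathrm{X}_0(10)$, and it lies in $\W_{\gamma}$ provided that it is regular at $1/5$.
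\end{remark}

\section{Main Theorem}\label{SecMain}

Both $F_5=G_{-6,-27}$ and $O_5/16=AG_{9,-54}$ are frames of weight $-11/2$. We need four more frames of this weight:
\begin{align*}
C_0&:=G_{18,21}(Ez)^{-6}=\frac{\eta_1^8\eta_{10}^6}{\eta_2^{25}}, & C_1&:=G_{18,9}(Ez)^{-5}=\frac{\eta_{10}^5}{\eta_2^{16}},\\
B_0&:=AG_{9,18}E^{-6}=A\frac{\eta_5^6}{\eta_1^{21}}, & B_1&:=AG_{21,18}E^{-7}=A\frac{\eta_2^8\eta_5^7}{\eta_1^{30}}.
\end{align*}
We also put $P:=C_0xz=\eta_{10}^8/\eta_2^{19}$. By (\ref{Econg}),
\begin{align}
B_0\equiv A\eta_1^4\eta_5,\quad C_0\equiv\eta_1^8\eta_{10}\pmod{25};\qquad P\equiv\eta_2\eta_{10}^4,\quad C_1\equiv\eta_2^4\eta_{10}\equiv\eta_2^9\pmod 5.\label{red}
\end{align}
The following table names the operators $H\mapsto U(BH)/B'$ that we use, and lists their parameters.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|cc|ccr}
Operator & $B$ & $B'$ & $i$ & $j$ & $\gamma$\\ \hline
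 & $F_5$ & $C_1$ & 4 & 3 & $1$\\
$S_1$ & $C_1$ & $C_0$ & 3 & 4 & $1$\\
$S_0$ & $C_0$ & $C_1$ & 3 & 1 & $-2$\\ \hline
 & $O_5/16$ & $B_1$ & 4 & 6 & $6$\\
$T_1$ & $B_1$ & $B_0$ & 1 & 3 & $0$\\
$T_0$ & $B_0$ & $B_1$ & 4 & 3 & $3$
\end{tabular}
\end{center}
Theorem \ref{ThmU} applies to every row but the fourth. That row is treated in Section \ref{SecInit}, where we prove the following initial relations.

\begin{lemma}\label{LemInit}
We have $L_1/C_1\in\W_1$ and $K_1/B_1\in\W_6$. Moreover,
\begin{align*}
L_1/C_1&\equiv5\pmod{25}, & S_1(1)&\equiv85xz\pmod{125},\\
K_1/B_1&\equiv75\pmod{125}, & T_1(1)&\equiv4\pmod{25},\\
T_0(1)&\equiv100\pmod{125}, & T_0(x)&\equiv0\pmod{25}.
\end{align*}
\end{lemma}

\subsection{First Intermediate Theorem}

We begin with the odd values of $n$.

\begin{theorem}\label{ThmKa}
For each $\beta\ge1$ there is an integer $t_{\beta}\equiv2\pmod5$ such that
\begin{align*}
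K_{2\beta-1}\equiv3\cdot5^{2\beta}B_1\pmod{5^{2\beta+1}},\qquad K_{2\beta}\equiv t_{\beta}5^{2\beta}B_0\pmod{5^{2\beta+2}}.
\end{align*}
\end{theorem}
\begin{proof}
We show by induction that
\begin{align}
K_{2\beta-1}=5^{2\beta}B_1H,\qquad\text{with}\quad H\in\W_{-9},\quad H\equiv3\pmod5.\label{indK}
\end{align}
Lemma \ref{LemInit} gives this for $\beta=1$. Assume (\ref{indK}), and put $H':=T_1(H)$, so that $K_{2\beta}=5^{2\beta}B_0H'$. We have $H-3\in5\W_{-15}\subseteq5\V_{-3}$, and Theorem \ref{ThmU} yields
\begin{align*}
H'\in3T_1(1)+5\W_{-3}\subseteq\W_0.
\end{align*}
Every element of $\W_{-3}$ is constant modulo 5, and $T_1(1)\equiv4\pmod{25}$. Hence $H'$ is congruent modulo 25 to its constant term $t_{\beta}$, and $t_{\beta}\equiv2\pmod5$. This proves the claim about $K_{2\beta}$.

By (\ref{inc3}), $H'\in t_{\beta}+5\Z x+\V_{10}$. Now $T_0(\V_{10})\subseteq\W_{13}\subseteq125\Z[[x]]$, and $T_0(5x)\equiv0\pmod{125}$. Therefore
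\begin{align*}
T_0(H')\equiv t_{\beta}T_0(1)\equiv100t_{\beta}\equiv75\pmod{125}.
\end{align*}
Also $T_0(H')\in T_0(\V_0)\subseteq\W_3$. So $T_0(H')/25$ lies in $\W_{-9}$ and is congruent to 3 modulo 5. As $K_{2\beta+1}=5^{2\beta}B_1T_0(H')$, the induction is complete.
\end{proof}

In view of (\ref{LK}), this already proves Theorem \ref{ThmOdd}.

\subsection{Second Intermediate Theorem}

For the even values of $n$ we need the leading terms behind (\ref{bs}).

\begin{theorem}\label{ThmLa}
For each $\beta\ge1$ there are integers $p_{\beta},c_{\beta}$, with $5\nmid p_{\beta}$, such that
\begin{align*}
L_{2\beta-1}\equiv3^{\beta-1}5^{\beta}C_1\pmod{5^{\beta+1}},\qquad L_{2\beta}\equiv5^{\beta+1}\left(p_{\beta}P+c_{\beta}C_0\right)\pmod{5^{\beta+3}}.
\end{align*}
\end{theorem}
\begin{proof}
Put $t:=3^{\beta-1}$. We show by induction that
\begin{align}
L_{2\beta-1}=5^{\beta}C_1H,\qquad\text{with}\quad H\in\W_{-5},\quad H\equiv t\pmod5.\label{indL}
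\end{align}
The case $\beta=1$ is in Lemma \ref{LemInit}. Assume (\ref{indL}). Then $H-t\in5\W_{-11}\subseteq5\V_{-2}$, so that
\begin{align*}
S_1(H)\in tS_1(1)+5\W_{-1}\subseteq\W_1=5\W_{-5}.
\end{align*}
Let $H':=S_1(H)/5$, so that $L_{2\beta}=5^{\beta+1}C_0H'$. Modulo 25, an element of $\W_{-1}$ has the form $c+5c'x\equiv c+5c'xz$ with $c,c'\in\Z$. By Lemma \ref{LemInit},
\begin{align*}
H'\equiv p_{\beta}xz+c_{\beta}\pmod{25},\qquad\text{with}\quad p_{\beta}\equiv17t\equiv 2t\pmod5.
\end{align*}
This proves the claim about $L_{2\beta}$.

Lemma \ref{LemU} and (\ref{red}) give $U(P)\equiv-C_1$ and $U(C_0)\equiv0\pmod5$. Hence $S_0(H')\equiv-2t\equiv3t\pmod5$. Finally, $H'\in\W_{-5}\subseteq\V_{-1}$, so $S_0(H')\in\W_{-3}\subseteq\W_{-5}$. As $L_{2\beta+1}=5^{\beta+1}C_1S_0(H')$, the induction is complete.
\end{proof}

\subsection{Square Classes}

The next lemma adapts a result of Radu on $p(n)$ \cite{RaduS}, \cite{RaduAO}.

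\begin{lemma}\label{LemSq}
Let $8\mid M$, $\gcd(\sigma,M)=1$, and $\beta\ge0$. If $5^{\beta}\mid a(N)$ for all $N\equiv N_0\pmod M$, then $5^{\beta}\mid a(N)$ for all $N\equiv\sigma^2N_0\pmod M$.
\end{lemma}
\begin{proof}
For a large odd integer $h$, the eta quotient
\begin{align*}
\Phi:=\eta(\tau)^h\frac{\eta(8\tau/M)^5}{\eta(4\tau/M)^{16}}=\sum_{t\bmod M}\Phi_t,\qquad \Phi_t:=\eta(\tau)^h\sum_{N\equiv t\ (M)}a(N)q^{N/M},
\end{align*}
is a holomorphic form of positive integral weight on $\Gamma(L)$, for some multiple $L$ of $24M$. The $\Phi_t$ are eigenfunctions of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ with the distinct eigenvalues $\exp(2\pi i(h/24+t/M))$. Each is thus a linear combination of translates of $\Phi$, and is also a form on $\Gamma(L)$.

Changing $\sigma$ modulo $M$, we may assume that it is prime to $L$. Choose $\rho\in\mathrm{SL}_2(\Z)$ congruent to $\mathrm{diag}(\sigma,\sigma^{-1})$ modulo $L$. The upper right entry of $\rho$ is divisible by $M$, so the transformation law of $\eta$ gives $\Phi|\rho=\zeta\Phi$ for a root of unity $\zeta$. Furthermore,
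\begin{align*}
\rho\begin{pmatrix}1&1\\0&1\end{pmatrix}\equiv\begin{pmatrix}1&\sigma^2\\0&1\end{pmatrix}\rho\pmod L,\qquad \sigma^2\equiv1\pmod{24}.
\end{align*}
So $\Phi_t|\rho$ has the same eigenvalue as $\Phi_{\sigma^2t}$. Comparing components in $\Phi|\rho=\zeta\Phi$, we get $\Phi_t|\rho=\zeta\Phi_{\sigma^2t}$. The lemma follows on applying Theorem \ref{ThmDR} to $5^{-\beta}\Phi_{N_0}$ and dividing by $\eta^h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
The inequality $v(d_5(n))\ge e(n)$ is trivial for $\alpha=0$. For $\alpha\ge1$ it follows from (\ref{LK}), using Theorem \ref{ThmKa} for odd $n$ and Theorem \ref{ThmLa} for even $n$. The additional power in the last row of the table is supplied by (\ref{red}) and Lemma \ref{LemSupp}.

Define the \emph{class} of $N=4n-1=5^{\alpha}m$, where $5\nmid m$, to be the triple consisting of $N\bmod8$, $\alpha$, and $\left(\frac m5\right)$. The value $e(n)$ depends only on this class. We claim that $v(d_5(n))=e(n)$ for at least one member of each class.

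For $\alpha=0$ we take $N=-1,3,7,11$, for which $a(N)=1,16,147,1008$. For $\alpha\ge1$ we use Theorems \ref{ThmKa} and \ref{ThmLa}, with the expansions (\ref{eB0})--(\ref{eC0}) below. The table shows a value of $m$ for each class, followed by the corresponding coefficient of the leading form.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cc|c|l|l}
$n$ & $\alpha$ & Form & $m\equiv\pm2\pmod5$ & $m\equiv\pm1\pmod5$\\ \hline
odd & odd & $B_1$ mod 5 & $7$: $\ 1$ & $31$: $\ 18154$\\
odd & even & $B_0$ mod 25 & $3$: $\ 1$ & $11$: $\ 45$\\
even & odd & $C_1$ mod 5 & $3$: $\ 1$ & $11$: $\ 16$\\
even & even & $p_{\beta}P+c_{\beta}C_0$ mod 25 & $7$: $\ p_{\beta}-8c_{\beta}$, or & $31$: $\ 1710p_{\beta}$\\
 & & & $23$: $\ 209p_{\beta}+64c_{\beta}$ &
\end{tabular}
\end{center}
The entries $45$ and $1710p_{\beta}$ have valuation exactly 1. The entries $1$, $16$, and $18154$ are prime to 5. So is at least one of $p_{\beta}-8c_{\beta}$ and $209p_{\beta}+64c_{\beta}$, since the first plus twice the second is $\equiv-p_{\beta}\pmod5$. This proves the claim.

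Now let $n_0$ minimize $e$ on $\mathcal{P}$, put $N_0:=4n_0-1$, and let $M$ be eight times the modulus of $\mathcal{P}$. By the claim, there is an $N_1$ in the class of $N_0$ with $v(a(N_1))=e(n_0)$. The ratio $N_1/N_0$ is the square of a unit in both $\Z_2$ and $\Z_5$. Since $M$ divides a power of 10, we have $N_1\equiv\sigma^2N_0\pmod M$ for some $\sigma$ prime to $M$. By Lemma \ref{LemSq}, some $N\equiv N_0\pmod M$ has $v(a(N))\le e(n_0)$. Then $(N+1)/4\in\mathcal{P}$, and (\ref{exact}) follows.
\end{proof}

\section{Proofs of Theorems \ref{ThmK} and \ref{ThmP}}\label{SecAdd}

\begin{proof}[Proof of Theorem \ref{ThmK}]
Let $t:=(3k+1)/8$, and put
\begin{align*}
O_k:=\sum_{n\not\equiv t\ (2)}d_k(n)q^{(24n-k-1)/48}.
\end{align*}
We must show that, for all $\beta\ge1$,
\begin{align}
U^{2\lambda+2\beta-1}(O_k)\equiv0\pmod{5^{\mu\beta}}.\label{goalK}
\end{align}
The case $\alpha=2\lambda+2\beta$ then follows on applying $U$ once more.

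\emph{Removal of the poles.} By (\ref{dis2}), $F_k(\tau/2)=\eta_1^{-2k-1}(uA\eta_1^{-4}+8u^2)^t$. As in Section \ref{SecSetup}, $O_k$ consists of those terms of the binomial expansion which contain an odd power of $uA\eta_1^{-4}$. By (\ref{Asq}), $(uA\eta_1^{-4})^2=u+64u^4$. Thus $O_k$ is an integral linear combination of the frames
\begin{align*}
A\eta_1^{-2k-5}u^l=AG_{r,s},\qquad r=8l-2k-5,\quad s=-8l-4k-10,
\end{align*}
with $1\le l\le2t-1$ and $l\equiv2t-1\pmod3$. These have weight $-k-1/2$, and satisfy $|r|,|s|\le10k+4$. Modulo 24, the pair $(r,s)$ is $(9,18)$ if $k\equiv5\pmod{24}$, and $(17,10)$ if $k\equiv13\pmod{24}$.

Given a frame $B$ with $d=0$, there are unique $i,j\in\{0,\dots,4\}$ for which $r'=(r+24i)/5$ and $s'=(s+24j)/5$ are integers. Then $r'+s'\equiv3\pmod6$, and $\kappa'-\kappa=4(i+j+2\epsilon)-4\kappa'$ is an even integer. So there is a unique frame $B'$ with these $r',s'$, with $d'=0$, and with the same $\epsilon$ and weight as $B$. We call it the successor of $B$. With $c:=(\kappa-6)/4$ and $c':=(\kappa'-6)/4$, equation (\ref{kappa}) reads $c+\gamma=5c'$. Theorem \ref{ThmU} therefore gives
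\begin{align}
U(B\W_{5c})\subseteq B'\W_{5c'}.\label{succ}
\end{align}

Our initial frames have $c<0$, so that $1\in\W_{5c}$. At each step $r'\ge r/5$ and $r'-24\le(r-24)/5$, and likewise for $s$. After $2\lambda$ steps both parameters lie in $[0,24]$, and have returned to their initial classes modulo 24. All of the initial frames have then reached one and the same frame $B_*$, with $(r,s)=(9,18)$ or $(17,10)$. In either case $\kappa=13/2$, and $\W_{5c}=\W_{5/8}=\W_1$. By (\ref{succ}),
\begin{align}
U^{2\lambda}(O_k)\in B_*\W_1.\label{start}
\end{align}

\emph{The case $\mu=1$.} The successors of $B_*$ alternate between $(r,s)=(13,2)$ and $(17,10)$, and the two steps have $\gamma=-2$ and $\gamma=1$. The first step maps $\W_1=5\W_{-5}\subseteq5\V_{-1}$ into $5\W_{-3}\subseteq5\V_0$, and the second maps this into $5\W_1$. With (\ref{start}), this proves (\ref{goalK}).

\emph{The case $\mu=2$.} For $\nu\in\Z$, define
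\begin{align*}
B_0^{(\nu)}:=B_0E^{5-\nu}=A\eta_1^4\eta_5E^{-\nu},\qquad B_1^{(\nu)}:=B_1E^{5-\nu}.
\end{align*}
Let $T_0^{(\nu)}$ and $T_1^{(\nu)}$ be the corresponding operators. They have $\gamma=3$ and $\gamma=0$, and they equal $T_0$ and $T_1$ when $\nu=5$. For $\iota=0,1$ we have
\begin{align}
T_{\iota}^{(\nu)}(H)=E^{\nu-\nu'}T_{\iota}^{(\nu')}(E^{\nu'-\nu}H)\equiv T_{\iota}^{(\nu')}(H)\pmod{5^{1+v(\nu-\nu')}}.\label{vary}
\end{align}
From now on $\nu=(k+5)/2$, so that $B_*=B_0^{(\nu)}$. Since $\W_1\subseteq\Lambda$, (\ref{goalK}) will follow from (\ref{start}) once we show that
\begin{align}
T_0^{(\nu)}(\Lambda)\subseteq5^{\mu}\Z[[x]],\qquad T_1^{(\nu)}T_0^{(\nu)}(\Lambda)\subseteq5^{\mu}\Lambda.\label{stable}
\end{align}
As $5\mid\nu$, Lemma \ref{LemInit} and (\ref{vary}) give $T_0^{(\nu)}(1)\equiv T_0^{(\nu)}(x)\equiv0\pmod{25}$. By Theorem \ref{ThmU},
\begin{align}
T_0^{(\nu)}(5\Z x+\V_{10})\subseteq\W_8\cap125\Z[[x]]=125\W_{-10}\subseteq125\V_{-2},\label{tail}
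\end{align}
and $T_0^{(\nu)}(1)\in25\W_{-9}\subseteq25\V_{-2}$. We also have
\begin{align}
T_1^{(\nu)}(\V_{-2})\subseteq\W_{-2}\subseteq\Lambda.\label{back}
\end{align}
With (\ref{inc3}), these inclusions prove (\ref{stable}) for $\mu=2$.

\emph{The case $\mu=3$.} Now $25\mid\nu$. By (\ref{inc3}), (\ref{tail}), and (\ref{back}), we need only verify (\ref{stable}) for the element $1$. Lemma \ref{LemU} gives the exact relations
\begin{align*}
T_0^{(0)}(1)=125Y,\qquad T_1^{(0)}(Y)=1,\qquad\text{where}\quad Y:=-\frac{A(5\tau)\eta_1\eta_5^4}{B_1^{(0)}}\in\Z[[x]].
\end{align*}
As $125Y\in\W_3$, we have $Y\in\W_{-15}\subseteq\V_{-3}$. So $T_1^{(\nu)}(Y)$ lies in $\W_{-3}$, and by (\ref{vary}) it is congruent to 1 modulo 125. Hence $T_1^{(\nu)}(Y)\in\Lambda$.

For every integer $l$ we have $E^{5l}\equiv1+l(E^5-1)\pmod{625}$, and $25$ divides $E^5-1$. By the equality in (\ref{vary}), $T_0^{(5l)}(1)$ is therefore an affine function of $l$ modulo 625. Taking $l=\nu/5$, which is a multiple of 5, we find from Lemma \ref{LemInit} that
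\begin{align*}
T_0^{(\nu)}(1)\equiv125Y+l\left(T_0(1)-125Y\right)\equiv125Y+100l\pmod{625}.
\end{align*}
Thus $T_0^{(\nu)}(1)=125(Y+Z)$, where $Z\in\W_{-15}$ is constant modulo 5. Such a $Z$ lies in $\V_{-2}$: the condition is empty for $m\le2$, holds for $m=3$ by divisibility by 5, and follows from $5m-15\ge m-2$ for $m\ge4$. By (\ref{back}), $T_1^{(\nu)}(Z)\in\Lambda$, and (\ref{stable}) is proved.
\end{proof}

\begin{remark}\label{Rem61}
Guadalupe \cite[Section 4]{Guadalupe} proved a congruence which in our notation reads $U^2(F_{61})\equiv3\eta_{10}\pmod5$. Since $U(\eta_{10})=\eta_2$ and $U(\eta_2)=-\eta_{10}$, there is no $\alpha$ for which $d_{61}(n)$ is always divisible by 5 on the progression $24n\equiv62\pmod{5^{\alpha}}$. On the even members of the same progressions, Theorem \ref{ThmK} gives divisibility by $5^{\lceil\alpha/2\rceil-2}$ for all $\alpha\ge5$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{ThmP}]
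We use the periodicity of the Hecke recurrence, as Yang did for $p(n)$ \cite{Yang}. Write $\eta(8\tau)^9=\sum c(m)q^m$. By Theorem \ref{ThmLa} and (\ref{red}), it suffices to find $J$ such that $5\mid c(m)$ whenever $p^J$ exactly divides $m$.

The series $\eta(8\tau)^9$ is a cusp form of weight $9/2$ on $\Gamma_0(64)$ with a real character. The forms in this space with integer coefficients make up a finitely generated $\Z$-module $\mathcal{M}$, on which the Hecke operator $\mathcal{T}=T(p^2)$ acts. If $f=\sum c_f(m)q^m\in\mathcal{M}$ and $p\mid m$, then \cite[Theorem 1.7]{Shimura}
\begin{align*}
c_{\mathcal{T}f}(m)=c_f(p^2m)+p^7c_f(m/p^2).
\end{align*}
Define endomorphisms of $\mathcal{M}$ by $\phi_{-1}=0$, $\phi_0=1$, and $\phi_{l+1}=\phi_l\mathcal{T}-p^7\phi_{l-1}$. By induction, $c_f(p^{2l}m)=c_{\phi_lf}(m)$ whenever $p$ exactly divides $m$. In the finite ring $\mathrm{End}(\mathcal{M}/5\mathcal{M})$ the recurrence is reversible, so the sequence $(\phi_l)$ is purely periodic. Hence $\phi_l\equiv\phi_{-1}=0$ for some $l\ge0$, and we may take $J=2l+1$.
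\end{proof}

\section{Initial Relations}\label{SecInit}

It remains to prove Lemma \ref{LemInit}.

\subsection{The Cusp $1/5$}

Theorem \ref{ThmU} gives $L_1/C_1\in\W_1$, and its proof shows that $L_1/C_1$ is regular at the cusps $\infty$ and $1/5$. The frame $C_1$ has positive order at both. Therefore $L_1$, as a form of weight $-11/2$, vanishes at every reduced fraction whose denominator is divisible by 5. This set of fractions is preserved by $\tau\mapsto\tau/2$ and $\tau\mapsto(\tau+1)/2$, and by (\ref{LK}),
\begin{align*}
K_1(\tau)=\frac12\left(L_1\left(\frac{\tau}{2}\right)+e^{\pi i/4}L_1\left(\frac{\tau+1}{2}\right)\right).
\end{align*}
So $K_1$ vanishes at $1/5$, where $B_1$ has order $18/24$. By Remark \ref{RemJ}, $K_1/B_1$ is a function on $\mathrm{X}_0(10)$. Its order at $1/5$ is an integer greater than $-1$, so it is regular there. The same remark now gives $K_1/B_1\in\W_6$.

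\subsection{Computing the Relations}

Expanding the defining products gives $x=q+3q^2+8q^3+19q^4+\cdots$, and
\begin{align}
B_0&=q^{3/8}\big(1+45q+780q^2+8881q^3+77850q^4+567432q^5+3594515q^6\label{eB0}\\
&\qquad\qquad+20362050q^7+105200301q^8+502876775q^9+\cdots\big),\nonumber\\
B_1&=q^{7/8}\big(1+54q+1231q^2+18154q^3+202517q^4+1849275q^5+14484080q^6+\cdots\big),\\
C_1&=q^{3/4}\big(1+16q^2+152q^4+1088q^6+6460q^8+\cdots\big),\\
P&=q^{7/4}\big(1+19q^2+209q^4+1710q^6+\cdots\big),\\
C_0&\equiv q^{3/4}\big(1-8q+20q^2-70q^4+64q^5+56q^6+O(q^8)\big)\pmod{25}.\label{eC0}
\end{align}
We also have $d_5(4)=5705$, $d_5(9)=6703200$, and $d_5(19)=245335434800$. Recalling that $C_1\in q^{3/4}\Z[[q^2]]$, we obtain
\begin{align*}
L_1&=q^{3/4}(5705+6703200q+\cdots), & U(C_1)&=q^{7/4}(6460+O(q^2)),\\
K_1&=q^{7/8}(6703200+245335434800q+\cdots), & U(B_1)&=q^{3/8}(54+14484080q+\cdots),\\
U(B_0)&=q^{7/8}(77850+502876775q+\cdots), & U(B_0x)&=q^{7/8}(11600+\cdots).
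\end{align*}
Dividing by the appropriate frames gives the expansions below. The memberships come from Theorem \ref{ThmU}, since $1\in\V_0$ and $x\in\V_{-1}$, and from the previous subsection.
\begin{align*}
L_1/C_1&=5705+6703200x+O(x^2)&&\in\W_1,\\
S_1(1)&=6460xz+O(x^3)&&\in\W_1,\\
K_1/B_1&=6703200+244973462000x+O(x^2)&&\in\W_6,\\
T_1(1)&=54+14481650x+O(x^2)&&\in\W_0,\\
T_0(1)&=77850+498672875x+O(x^2)&&\in\W_3,\\
T_0(x)&=11600+O(x)&&\in\W_2.
\end{align*}
These memberships force all of the omitted coefficients to be divisible by $25$, $125$, $125$, $25$, $125$, and $25$, respectively. Reducing the displayed coefficients by the same moduli proves Lemma \ref{LemInit}.\qed

\section{Discussion}\label{SecDisc}

The faster growth on the odd integers can be traced to one identity. By Lemma \ref{LemU}, the form $A\eta_1^4\eta_5$ of weight $9/2$ is an eigenfunction of $U^2$ with eigenvalue 125. The frame attached to $d_k$ differs from it by the factor $E^{-(k+5)/2}$. For $k=5$ this factor is $1$ modulo 25, and two of the three powers of 5 survive. For $k\equiv245\pmod{600}$ all three survive.

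Theorem \ref{ThmLa} also sheds light on the kernel condition of Banerjee and Smoot. Their odd-indexed functions are $L_{2\beta-1}/F_5(5\tau)$, and $C_1/F_5(5\tau)=x^2y^6/z^6$. After division by $5^{\beta}$, each of these functions is therefore congruent modulo 5 to a multiple of the single polynomial $x^2-x^3-x^7+x^8$. The coefficient vector of this polynomial lies in the kernel of their map $\Omega$.

Two questions remain open. We have not shown that the rates in Theorem \ref{ThmK} are exact for any $k$ other than 5. Nor have we determined the exact power of 5 dividing $d_5$ on progressions of arbitrary modulus; the proof of Theorem \ref{ThmP} indicates that any such formula must take the Hecke operators at the other primes into account.

\end{document}
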